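\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}

\title[The Yamaguchi--Yokura conjecture]{Counterexamples and sharp constants for the Yamaguchi--Yokura conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We disprove both inequalities of the Yamaguchi--Yokura conjecture on the homotopy and homology ranks in a fibration of elliptic spaces. For the lower bound we find the optimal constant for each value of the homotopy Euler characteristic of the fiber. For the upper bound we find the optimal constant when the total space is pure.
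\end{abstract}

\maketitle

\section{Introduction}
A simply connected space $Y$ is called \emph{elliptic} if the two numbers
$$\pi(Y)=\dim \pi_*(Y)\otimes \Q, \qquad \beta(Y)=\dim H^*(Y;\Q)$$
are finite. Simply connected compact Lie groups, homogeneous spaces and biquotients are elliptic. They even belong to the smaller class of \emph{pure} spaces, whose cohomology is computed by a Koszul complex. Hilali \cite{Hi90} conjectured that the quotient
$$h(Y)=\pi(Y)/\beta(Y)$$
is at most $1$ for every elliptic space. This has been verified for pure spaces \cite{Hi90}, for hyperelliptic and two-stage spaces \cite{BFMM, Am17}, and in formal dimension at most $20$ \cite{CM}.

Elliptic spaces are usually built by means of fibrations, and so one would like to know how $h$ behaves in a fibration. Yamaguchi and Yokura \cite{YY} conjectured that every fibration $F\to X\to B$ of elliptic spaces satisfies
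\begin{equation}\label{eq:YY}
\frac12\, h(F\times B)\ \le\ h(X)\ <\ h(F)+h(B)+\frac14 .
\end{equation}
They checked this when the fibration behaves like a product both in homotopy and in cohomology. The closest work to ours is that of Amann \cite{Am22}. He proved the left inequality with $1/3$ in place of $1/2$ for all fibrations, and with $1/2$ when the Euler characteristic $\chi(F)$ is positive. He also proved (\ref{eq:YY}) when $\chi(X)>0$, and the right inequality for two-stage spaces $X$ with $\pi(X)$ sufficiently large.

In this paper we settle the conjecture in the negative: each of the two inequalities is false. We give the optimal form of the left inequality for all fibrations (Theorem \ref{thm:lower}), and the optimal form of the right inequality for pure total spaces (Theorem \ref{thm:upper}). To state the results, put
$$q(Y)=\dim \pi_{\mathrm{even}}(Y)\otimes\Q, \qquad r(Y)=\dim\pi_{\mathrm{odd}}(Y)\otimes\Q-q(Y).$$
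Up to sign, $r(Y)$ is the homotopy Euler characteristic. For an elliptic space it is non-negative, and it vanishes exactly when $\chi(Y)>0$.

\begin{Theorem}\label{thm:lower}
Let $F\to X\to B$ be a fibration of elliptic spaces and let $r=r(F)$. Then
$$h(X)\ \ge\ \frac{r+2}{3r+4}\; h(F\times B).$$
For every $r\ge 0$ the constant $(r+2)/(3r+4)$ is the largest possible one, even if $F$, $X$ and $B$ are all required to be formal and pure.
\end{Theorem}

\begin{corollary}\label{cor:lower}
For every $r\ge 1$ the left inequality of (\ref{eq:YY}) fails for some fibration with $r(F)=r$. The largest constant that can replace $1/2$ for all fibrations of elliptic spaces is $1/3$.
\end{corollary}

\begin{remark}\label{rem:example}
One of our fibrations has, up to rational homotopy equivalence, the form
$$S^2\times S^{27}\longrightarrow \mathbb C\mathrm P^{27}\times S^{31}\longrightarrow B,$$
where $H^*(B;\Q)=\Q[y,u]/(yu,\ y^{14}-u^2)$ with $|y|=4$ and $|u|=28$. Here
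$$h(X)=\frac{3}{56}\ <\ \frac{7}{128}=\frac12\,h(F\times B).$$
The three spaces are formal. It is asserted in \cite{Am22} that (\ref{eq:YY}) holds for all fibrations of formal elliptic spaces, and the example shows that this assertion is not correct for the left inequality. Our proofs do not depend on the results of \cite{Am22}.
\end{remark}

\begin{remark}
Amann showed that (\ref{eq:YY}) holds if $\chi(F)>0$ and $F$ satisfies the Halperin conjecture, a proof of which is given in the recent preprint \cite{Ma}. Granting that result, $r=0$ is the only value of $r(F)$ for which (\ref{eq:YY}) always holds.
\end{remark}

The right inequality of (\ref{eq:YY}) already fails for smooth principal bundles.

\begin{Theorem}\label{thm:upper}
\leavevmode
\begin{enumerate}
\item For every $n\ge 2$ there is a principal bundle $X\to B$ of closed simply connected elliptic manifolds, with fiber $F=SU(2)$ and with $X$ pure, such that
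$$h(X)=h(F)+h(B)+\frac13-\frac{3}{2n}.$$
For $n\ge 18$ it violates the right inequality of (\ref{eq:YY}).
\item Every fibration $F\to X\to B$ of elliptic spaces with $X$ pure satisfies
$$h(X)<h(F)+h(B)+\frac13,$$
and $1/3$ cannot be replaced by a smaller number.
\end{enumerate}
\end{Theorem}

Part (2) applies in particular to all fibrations of simply connected compact homogeneous spaces and biquotients with elliptic fiber and base. Our last result shows that the hypothesis on $X$ is needed.

\begin{Theorem}\label{thm:nonpure}
For every $n\ge 2$ there is a fibration $F\to X\to B$ of elliptic spaces with
$$h(X)=h(F)+h(B)+\frac38-\frac4{n^2}.$$
\end{Theorem}

\begin{remark}
Thus a constant that replaces $1/4$ in (\ref{eq:YY}) for all elliptic total spaces must be at least $3/8$. We do not determine the optimal constant in that generality.
\end{remark}

The inequalities are proved by counting generators of minimal models and by estimating Koszul homology. For the examples we use the fact that the degrees of the generators of the base can be varied while their number stays fixed. In Theorem \ref{thm:lower} the degrees are chosen so that almost all of the cohomology of $B$ consists of powers of one generator. The other generators can then be killed by the fiber with almost no cancellation in the Serre spectral sequence. The facts from rational homotopy theory that we need are collected in \S\ref{sec:pre}.

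\section{Preliminaries}\label{sec:pre}
All spaces are simply connected and have the homotopy type of CW complexes, and cohomology has rational coefficients. Our references are \cite{FHT} for Sullivan models and \cite{BH} for commutative algebra.

\subsection{Minimal models and ranks}\label{sec:pre1}
Let $Y$ be an elliptic space with minimal model $(\wedge V,d)$. Then $\dim V^{\mathrm{even}}=q(Y)$ and $\dim V^{\mathrm{odd}}=q(Y)+r(Y)$, so that
$$\pi(Y)=2q(Y)+r(Y).$$
If $q(Y)=0$, then $\wedge V$ is an exterior algebra and $\beta(Y)\le 2^{r(Y)}$. The following results are due to Halperin \cite{Ha77} and Friedlander--Halperin \cite{FH79}; see also \cite[\S 32, \S 38]{FHT}.

\begin{Theorem}\label{thm:ell}
Let $Y$ be elliptic.
\begin{enumerate}
\item $H^*(Y)$ satisfies Poincar\'e duality, and $r(Y)\ge 0$.
\item If $r(Y)>0$, then $\chi(Y)=0$.
\item If $r(Y)=0$, then $H^*(Y)=\Q[x_1,\dots,x_q]/(f_1,\dots,f_q)$, where $q=q(Y)$, the $x_i$ have even degree and the $f_i$ form a regular sequence. Moreover
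$$\beta(Y)=\chi(Y)=\prod_{i=1}^q\frac{|f_i|}{|x_i|}\ \ge\ 2^q .$$
\end{enumerate}
\end{Theorem}

\subsection{Pure models}\label{sec:pre2}
The space $Y$ is \emph{pure} if it has a minimal model with $dV^{\mathrm{even}}=0$ and $dV^{\mathrm{odd}}\subset\wedge V^{\mathrm{even}}$. Write $q=q(Y)$, $r=r(Y)$ and
$$S=\wedge V^{\mathrm{even}}=\Q[x_1,\dots,x_q],\qquad \m=(x_1,\dots,x_q).$$
A pure model is the Koszul complex of the differentials $f_1,\dots,f_{q+r}\in\m^2$ of the odd generators. It has finite dimensional cohomology if and only if the ideal $I=(f_1,\dots,f_{q+r})$ has finite codimension in $S$. In that case
$$H^*(Y)=H_0\oplus\dots\oplus H_r,\qquad H_0=S/I,\qquad H_r\neq 0,$$
where $H_i$ is the $i$-th Koszul homology module \cite[\S 32]{FHT}. This grading is multiplicative, so Poincar\'e duality pairs $H_i$ perfectly with $H_{r-i}$. The classes in $H_i$ have degree congruent to $i$ modulo $2$.

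For a commutative cochain algebra $A$, let $C(A)$ be the quotient of $A$ by the ideal generated by $A^{\mathrm{odd}}$ and $d(A^{\mathrm{odd}})$. For an arbitrary elliptic space $Y$ with minimal model $(\wedge V,d)$ put
$$\ell(Y)=\dim C(\wedge V,d).$$
The associated pure model $(\wedge V,d_\sigma)$ is defined by letting $d_\sigma$ be zero on $V^{\mathrm{even}}$ and the $\wedge V^{\mathrm{even}}$-component of $d$ on $V^{\mathrm{odd}}$. It is again elliptic, and $\beta(Y)\le\dim H(\wedge V,d_\sigma)$ by the odd spectral sequence \cite[\S 32(b)]{FHT}. The algebra $C(\wedge V,d)$ is the module $H_0=S/I$ of $(\wedge V,d_\sigma)$.

\begin{Lemma}\label{lem:ell}
Let $Y$ be elliptic, and write $q,r,\ell$ for $q(Y),r(Y),\ell(Y)$.
\begin{enumerate}
\item $\ell\ge q+1$ and $\ell\ge \binom{q+1}{2}+1-r$.
\item If $r\le 2$, then $\beta(Y)\le 2^r\ell$, with equality if $Y$ is pure.
\end{enumerate}
\end{Lemma}

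\begin{proof}
(1) The first inequality holds because $I\subset\m^2$. The image of $I$ in $S/\m^3$ is spanned by the $q+r$ elements $f_j$, and $S/\m^3$ has dimension $1+q+\binom{q+1}{2}$. This gives the second inequality.

(2) It is enough to treat pure spaces. We have $\dim H_0=\dim H_r=\ell$, which settles the cases $r=0$ and $r=1$. If $r=2$, then $\chi(Y)=0$ gives $\dim H_1=2\ell$.
\end{proof}

Estimates of this kind are familiar from the work on Hilali's conjecture \cite{Hi90, BFMM}.

\subsection{Fibrations}\label{sec:pre3}
A fibration $F\to X\to B$ of elliptic spaces has a relative Sullivan model
$$(\wedge W,d)\longrightarrow(\wedge W\otimes\wedge V,d)\longrightarrow(\wedge V,\bar d),$$
where the outer terms are the minimal models of $B$ and $F$, and the middle term is a Sullivan model of $X$. The linear part $d_0\colon V\to W$ of $d$ is dual, up to sign, to the connecting homomorphism
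$$\partial\colon \pi_{k+1}(B)\otimes\Q\longrightarrow\pi_k(F)\otimes\Q.$$
Conversely, every such sequence of finitely generated Sullivan algebras with generators in degrees $\ge2$ is realized by a fibration \cite[\S 15, \S 17]{FHT}.

Since $H^*(F)$ is finite dimensional, $\partial$ vanishes for even $k$ (\cite{Ha78}; see also \cite[Proposition 28.8]{FHT}). Let $c$ be the total rank of $\partial$. The exact homotopy sequence gives
\begin{equation}\label{eq:c}
c\le q(B),\qquad c\le q(F)+r(F),
\end{equation}
\begin{equation}\label{eq:ranks}
q(X)=q(F)+q(B)-c,\qquad r(X)=r(F)+r(B).
\end{equation}
In particular $q(F)\le q(X)$, $r(F)\le r(X)$ and $\pi(X)=\pi(F)+\pi(B)-2c$. The Serre spectral sequence gives
\begin{equation}\label{eq:serre}
\beta(X)\le\beta(F)\,\beta(B).
\end{equation}

\begin{Lemma}\label{lem:fiber}
In a fibration of elliptic spaces, $\ell(F)\le\ell(X)$.
\end{Lemma}

\begin{proof}
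The algebra $A=(\wedge W\otimes\wedge V,d)$ is isomorphic to the tensor product of the minimal model of $X$ and a contractible algebra $\wedge(U\oplus dU)$, where $U$ is a complement of $\ker d_0$ in $W\oplus V$ \cite[Theorem 14.9]{FHT}. As $d_0$ vanishes on the even generators, $U$ is concentrated in odd degrees, and so $C(\wedge(U\oplus dU))=\Q$. The functor $C$ commutes with tensor products, hence $\dim C(A)=\ell(X)$. The surjection $A\to(\wedge V,\bar d)$ induces a surjection $C(A)\to C(\wedge V,\bar d)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
This section contains the proof of Theorem \ref{thm:lower}. We first establish the inequality and then construct the extremal fibrations. The inequality refines the bounds $1/3$ and $1/2$ of \cite{Am22}, which also rest on estimating how much homotopy is cancelled by the connecting homomorphism.

\begin{Proposition}\label{prop:ineq}
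Every fibration $F\to X\to B$ of elliptic spaces with $r(F)=r$ satisfies $h(X)\ge\frac{r+2}{3r+4}\,h(F\times B)$.
\end{Proposition}

\begin{proof}
If $c=0$, then $h(X)\ge h(F\times B)$ by (\ref{eq:serre}). Assume that $c\ge1$, and put $e=\pi(F)+\pi(B)-3c$. Then $\pi(X)=c+e$, and
\begin{equation}\label{eq:ratio}
\frac{h(X)}{h(F\times B)}=\frac{c+e}{3c+e}\cdot\frac{\beta(F)\beta(B)}{\beta(X)} .
\end{equation}
We can write
$$e=q(F)+\bigl(q(F)+r-c\bigr)+2\bigl(q(B)-c\bigr)+r(B),$$
and by (\ref{eq:c}) the four summands are non-negative integers.

Suppose that $e\ge1$. Then
$$c\le q(F)+r\le e+r\le(r+1)e .$$
For fixed $e>0$ the fraction $(c+e)/(3c+e)$ decreases as $c$ increases, so it is at least $(r+2)/(3r+4)$. The claim follows from (\ref{eq:serre}) and (\ref{eq:ratio}).

Suppose that $e=0$. Then $q(F)=r(B)=0$ and $c=q(B)=r$. By (\ref{eq:ranks}) we have $q(X)=0$ and $r(X)=r$, so Theorem \ref{thm:ell} (3) gives
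$$\beta(X)\le 2^r\le\beta(B).$$
As $c\ge1$, the fiber is not rationally trivial, and $\beta(F)\ge2$. The right hand side of (\ref{eq:ratio}) is therefore at least $2/3$, which exceeds $(r+2)/(3r+4)$.
\end{proof}

For the examples, fix integers $r\ge1$ and $a\ge1$, and put
$$w_i=2^{i-1}a+1\quad(1\le i\le r),\qquad n=2w_r=2^ra+2 .$$
Note that $w_i+1=2w_{i-1}$ for $2\le i\le r$. Let $y$ have degree $4$ and let $u_i$ have degree $4w_i$. Then the polynomials
$$g_1=yu_1,\qquad g_i=yu_i-u_{i-1}^2\quad(2\le i\le r),\qquad g_{r+1}=y^n-u_r^2$$
are homogeneous, with $|g_1|=4(a+2)$ and $|g_{i+1}|=2|u_i|$ for $1\le i\le r$. They have no linear terms, so
$$(\wedge W,d)=\bigl(\wedge(y,u_1,\dots,u_r,z_1,\dots,z_{r+1}),d\bigr),\quad dy=du_i=0,\quad dz_j=g_j,$$
is a pure minimal Sullivan algebra. Let $B_{r,a}$ be a space with this model.

\begin{Lemma}\label{lem:base}
The space $B_{r,a}$ is elliptic and formal, and
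$$\pi(B_{r,a})=2r+2,\qquad\beta(B_{r,a})=2^r(a+2).$$
\end{Lemma}

\begin{proof}
Consider a common complex zero of $g_1,\dots,g_{r+1}$. If $y\neq0$, then the equations $g_1=\dots=g_r=0$ give successively $u_1=0,\dots,u_r=0$, and $g_{r+1}=0$ gives $y=0$, a contradiction. Hence $y=0$, and now $g_2=\dots=g_{r+1}=0$ gives $u_1=\dots=u_r=0$. So the ideal generated by the $g_j$ has finite codimension, and $B_{r,a}$ is elliptic with $r(B_{r,a})=0$.

The $g_j$ form a regular sequence. The projection of $(\wedge W,d)$ onto $\Q[y,u_1,\dots,u_r]/(g_1,\dots,g_{r+1})$ is therefore a quasi-isomorphism, and $B_{r,a}$ is formal. By Theorem \ref{thm:ell} (3),
\[
\beta(B_{r,a})=\frac{|g_1|}{|y|}\prod_{i=1}^r\frac{|g_{i+1}|}{|u_i|}=(a+2)\,2^r. \qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:example}
There is a fibration $F\to X\to B_{r,a}$ with
$$F\simeq_\Q S^2\times\prod_{i=1}^r S^{4w_i-1},\qquad X\simeq_\Q\mathbb C\mathrm P^{2n-1}\times\prod_{i=1}^rS^{4w_i+3}.$$
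It satisfies $r(F)=r$ and
$$\frac{h(X)}{h(F\times B_{r,a})}=\frac{r+2}{3r+4}\cdot\frac{2^r(a+2)}{2^ra+2}.$$
\end{Proposition}

\begin{proof}
Adjoin to $(\wedge W,d)$ generators $x,t,v_1,\dots,v_r$ with $|x|=2$, $|t|=3$, $|v_i|=4w_i-1$ and
$$dx=0,\qquad dt=x^2-y,\qquad dv_i=u_i .$$
This defines a relative Sullivan algebra $A$ over $(\wedge W,d)$. Let $F\to X\to B_{r,a}$ be a fibration realizing it. The model of $F$ is $\wedge(x,t,v_1,\dots,v_r)$ with $\bar dt=x^2$ and $\bar dx=\bar dv_i=0$, so $F$ has the stated rational homotopy type.

Replacing the generator $y$ of $A$ by $dt$, we can write
$$A=\wedge(t,dt,v_1,dv_1,\dots,v_r,dv_r)\otimes\wedge(x,z_1,\dots,z_{r+1}).$$
This exhibits $A$ as a relative Sullivan algebra over the first factor, which is contractible. Hence the quotient map by the ideal generated by $t$, $dt$ and all $v_i$, $dv_i$ is a quasi-isomorphism. In the quotient we have $y=x^2$ and $u_i=0$. The minimal model of $X$ is therefore
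$$\wedge(x,z_1,\dots,z_{r+1}),\qquad dx=dz_1=\dots=dz_r=0,\qquad dz_{r+1}=x^{2n}.$$
Since $|z_i|=4w_i+3$ for $i\le r$, the space $X$ is as stated. We obtain
$$\pi(F)=\pi(X)=r+2,\qquad\beta(F)=2^{r+1},\qquad\beta(X)=2^{r+1}n,$$
and the formula follows from Lemma \ref{lem:base}.
\end{proof}

The example in Remark \ref{rem:example} is the case $r=1$, $a=6$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The inequality is Proposition \ref{prop:ineq}. Let $r\ge1$. The three spaces in Proposition \ref{prop:example} are formal and pure, and the ratio computed there tends to $(r+2)/(3r+4)$ as $a\to\infty$. So the constant cannot be increased. For $r=0$ the twistor fibration $S^2\to\mathbb C\mathrm P^3\to S^4$ gives equality, because $h(\mathbb C\mathrm P^3)=1/2$ and $h(S^2\times S^4)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lower}]
The numbers $(r+2)/(3r+4)$ decrease strictly, starting from $1/2$ at $r=0$, and their limit is $1/3$.
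\end{proof}

\section{Upper bounds}\label{sec:upper}
Here we prove Theorems \ref{thm:upper} and \ref{thm:nonpure}. The main step is Proposition \ref{prop:third}, which shows that a pure space with $h>1/3$ has $r\le2$ or is rationally a product of three odd spheres. We keep the notation of \S\ref{sec:pre2}, and write $q,r,\ell$ for $q(Y),r(Y),\ell(Y)$.

\begin{Lemma}\label{lem:koszul}
If $Y$ is a pure elliptic space with $r\ge2$, then
$$\beta(Y)\ \ge\ 4\ell+2(r-2)\ \ge\ 2q(q+1)-2r .$$
\end{Lemma}

\begin{proof}
The modules $H_i$ are supported at $\m$, so we may compute them over the local ring $S_\m$ and disregard the degrees of the $x_i$. An invertible $\Q$-linear change of the sequence $f_1,\dots,f_{q+r}$ does not affect its Koszul homology. By prime avoidance, after such a change $f_1,\dots,f_q$ is a system of parameters of $S_\m$, and hence a regular sequence.

For $0\le j\le r$ let $H^{(j)}_i$ be the Koszul homology of $f_1,\dots,f_{q+j}$ over $S_\m$. These modules are finite dimensional. For $j<r$ and $f=f_{q+j+1}$ there are exact sequences \cite[\S1.6]{BH}
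$$0\to H^{(j)}_i/fH^{(j)}_i\to H^{(j+1)}_i\to\ker\bigl(f\colon H^{(j)}_{i-1}\to H^{(j)}_{i-1}\bigr)\to0 .$$
Multiplication by $f$ is nilpotent on each $H^{(j)}_i$. So its kernel and cokernel have the same dimension, which is positive if $H^{(j)}_i\ne0$. By induction on $j$, the module $H_i^{(j)}$ is non-zero exactly for $0\le i\le j$.

Let $k_i$ be the dimension of the kernel of $f_{q+r}$ on $H^{(r-1)}_i$. Then $k_i\ge1$ for $0\le i\le r-1$, all other $k_i$ vanish, and $\dim H_i=k_i+k_{i-1}$. In particular $k_0=\dim H_0=\ell$ and $k_{r-1}=\dim H_r=\ell$. Hence
$$\beta(Y)=2(k_0+\dots+k_{r-1})\ge4\ell+2(r-2).$$
The second inequality follows from Lemma \ref{lem:ell} (1).
\end{proof}

The next estimate is obtained by removing even generators one at a time, in the spirit of Halperin's bound $\beta\ge 2^r$ for homogeneous spaces \cite{Ha85}. Let $x$ be one of the even generators of a pure elliptic minimal model $(\wedge V,d)$ of $Y$. The quotient $\wedge V/(x)$ is the minimal model of a pure elliptic space $Y_x$ with $q(Y_x)=q-1$ and $r(Y_x)=r+1$. Let $\rho(x)$ be the rank of multiplication by $x$ on $H^*(Y)$. The short exact sequence
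$$0\to\wedge V\xrightarrow{\ x\ }\wedge V\to\wedge V/(x)\to0$$
shows that
\begin{equation}\label{eq:gysin}
\beta(Y)=\tfrac12\,\beta(Y_x)+\rho(x).
\end{equation}

\begin{Lemma}\label{lem:exp}
Let $Y$ be a pure elliptic space. If $q=1$, then $\beta(Y)=2^r\ell\ge2^{r+1}$. If $q\ge2$, then $\beta(Y)\ge3\cdot2^r$.
\end{Lemma}

\begin{proof}
Order the $f_j$ so that $f_1,\dots,f_\mu$ generate $I$ minimally. The remaining $f_j$ are $S$-linear combinations of these, so they can be made zero by a change of the odd generators. The model is then the tensor product of the Koszul complex of $f_1,\dots,f_\mu$ and an exterior algebra on $q+r-\mu$ cocycles. If $\mu\le q+2$, then Lemma \ref{lem:ell} (2) applies to the first factor and gives
\begin{equation}\label{eq:few}
\beta(Y)=2^{\mu-q}\ell\cdot2^{q+r-\mu}=2^r\ell .
\end{equation}
For $q=1$ we have $\mu=1$ and $\ell\ge2$, which proves the first claim.

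Let $q=2$. If $\mu\le3$, then (\ref{eq:few}) and $\ell\ge3$ give the result. Suppose that $\mu\ge4$. By the Hilbert--Burch theorem \cite[Theorem 1.4.17]{BH}, the ideal $I$ is generated by the maximal minors of a $\mu\times(\mu-1)$ matrix with entries in $\m$. Thus $I\subset\m^3$, and $\ell(Y_x)\ge3$ for $x=x_1$. By the first claim and (\ref{eq:gysin}),
$$\beta(Y)\ge\tfrac12\cdot 2^{r+1}\ell(Y_x)\ge3\cdot2^r.$$
For $q\ge3$ the result follows from (\ref{eq:gysin}) by induction on $q$.
\end{proof}

\begin{Proposition}\label{prop:third}
Let $Y$ be a pure elliptic space with $r\ge3$ and $(q,r)\ne(0,3)$. Then $h(Y)\le1/3$.
\end{Proposition}

\begin{proof}
We have to show that $\beta(Y)\ge6q+3r$. If $q=0$, then $r\ge4$ and $\beta(Y)=2^r\ge3r$. If $q=1$, then $\beta(Y)\ge2^{r+1}\ge6+3r$ by Lemma \ref{lem:exp}. If $q\ge2$ and $2q+r\le2^r$, then the same lemma gives $\beta(Y)\ge3\cdot2^r\ge6q+3r$.

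It remains to consider the case $2q+r>2^r$. Then either $q\ge r+1$ or $(q,r)=(3,3)$. If $q\ge r+1$, then $q\ge4$, and Lemma \ref{lem:koszul} gives
$$\beta(Y)-6q-3r\ \ge\ 2q^2-4q-5r\ \ge\ 2q^2-9q+5\ >\ 0 .$$

Now let $(q,r)=(3,3)$, so that we need $\beta(Y)\ge27$. Suppose first that $I\ne\m^2$, and choose $i,j$ with $x_ix_j\notin I$. The classes of $x_i$ and $x_ix_j$ in $H_0$ are non-zero and have different degrees. So multiplication by $x_i$ has rank at least $2$ on $H_0$, and by Poincar\'e duality also on $H_3$. By (\ref{eq:gysin}) and Lemma \ref{lem:exp},
$$\beta(Y)\ge\tfrac12\cdot3\cdot2^4+4=28 .$$

Suppose finally that $I=\m^2$. The six polynomials $f_j$ then generate $\m^2$ minimally, so their Koszul complex is isomorphic to that of the six quadratic monomials. Grade the latter by giving each $x_i$ weight $1$. The alternating sum of the Hilbert series of its homology modules is
$$\frac{(1-s^2)^6}{(1-s)^3}=1+3s-8s^3-6s^4+6s^5+8s^6-3s^8-s^9 .$$
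The absolute values of the coefficients add up to $36$, so $\beta(Y)\ge36$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
(1) The cohomology of $BSp(n)$ is a polynomial algebra, and the Euler class of the universal bundle can be taken as its generator in degree $4n$. So this class is non-zero on $\pi_{4n}(BSp(n))\otimes\Q$, and there is a quaternionic vector bundle of rank $n$ over $S^{4n}$ with non-zero rational Euler class. Pull it back along a map $S^{2n}\times S^{2n}\to S^{4n}$ of degree one. Let $X$ be the unit sphere bundle of the pull-back and let $B$ be its quaternionic projectivization. These are closed simply connected elliptic manifolds, and $X\to B$ is a principal bundle with group $F=Sp(1)=SU(2)$.

The minimal model of $X$ is $\wedge(x_1,x_2,y_1,y_2,y_3)$ with $|x_i|=2n$, $dx_i=0$ and
$$dy_1=x_1^2,\qquad dy_2=x_2^2,\qquad dy_3=x_1x_2 .$$
It is pure, with $\pi(X)=5$, $r(X)=1$ and $\ell(X)=3$. So $\beta(X)=6$ by Lemma \ref{lem:ell}. The manifold $B$ is a bundle over $S^{2n}\times S^{2n}$ with fiber $\mathbb H\mathrm P^{n-1}$. The Serre spectral sequence of this bundle is concentrated in even degrees, so $\beta(B)=4n$. Since $\pi_3(X)=0$, the connecting homomorphism of $F\to X\to B$ has rank $c=1$, and $\pi(B)=\pi(X)-\pi(F)+2=6$. Therefore
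$$h(X)-h(F)-h(B)=\frac56-\frac12-\frac6{4n}=\frac13-\frac3{2n}.$$
This is at least $1/4$ when $n\ge18$.

(2) The optimality of $1/3$ follows from (1). If $F$ or $B$ is rationally trivial, then $h(X)=h(F)+h(B)$. So we may assume that $h(F)>0$ and $h(B)>0$. Write $q,r,\ell$ for $q(X),r(X),\ell(X)$.

If $r=0$, then $r(F)=r(B)=0$. Theorem \ref{thm:ell} (3) and the multiplicativity of the Euler characteristic give $\beta(X)=\beta(F)\beta(B)$. Hence
$$h(X)\le\frac{\pi(F)+\pi(B)}{\beta(F)\beta(B)}\le h(F)+h(B).$$
For $r\ge1$ we show that $h(X)\le h(F)+1/3$, which is enough because $h(B)>0$.

Let $r\ge3$. By Proposition \ref{prop:third} only the case $(q,r)=(0,3)$ has to be considered, where $h(X)=3/8$. Then $q(F)=0$ and $1\le r(F)\le3$, so $h(F)\ge r(F)/2^{r(F)}\ge3/8$.

Let $r\in\{1,2\}$. By Lemma \ref{lem:ell},
$$h(X)=\frac{2q+r}{2^r\ell},\qquad \ell\ge\max\Bigl\{q+1,\ \frac{q(q+1)}2+1-r\Bigr\}.$$
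Assume first that $q(F)=0$. Then $1\le r(F)\le2$ and $h(F)\ge r(F)/2^{r(F)}=1/2$, so it suffices to see that $h(X)\le5/6$. For $r=2$, and for $r=1$ and $q\le2$, this follows from $\ell\ge q+1$. For $r=1$ and $q\ge3$ we have $h(X)\le(2q+1)/(q(q+1))\le7/12$.

Assume now that $q(F)\ge1$. Recall that $r(F)\le r\le2$, and note that $(2+j)/2^j$ decreases as the integer $j\ge0$ increases. By Lemma \ref{lem:ell} (2) and Lemma \ref{lem:fiber},
$$h(F)\ \ge\ \frac{2+r(F)}{2^{r(F)}\ell(F)}\ \ge\ \frac{2+r}{2^r\ell},$$
and so
$$h(X)-h(F)\le\frac{2(q-1)}{2^r\ell}.$$
The right hand side is at most $1/3$ if $2^r\ell\ge6(q-1)$. For $r=1$ we have
$$2\ell-6(q-1)\ge q(q+1)-6(q-1)=(q-2)(q-3)\ge0,$$
since $q$ is an integer. For $r=2$ we have
$$4\ell-6(q-1)\ge2q(q+1)-4-6(q-1)=2(q-1)^2\ge0 .$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonpure}]
Put $k=4n-1$. Let $M=\wedge(e_1,\dots,e_6)$, where the generators have the odd degrees $k$, $k$, $2k-1$, $3k-2$, $4k-3$, $5k-4$, and where $de_1=de_2=0$ and
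\begin{equation}\label{eq:fil}
de_3=e_1e_2,\quad de_4=e_1e_3,\quad de_5=e_1e_4,\quad de_6=e_3e_4-e_2e_5 .
\end{equation}
We have $d^2=0$ because $d(e_3e_4)=d(e_2e_5)=e_1e_2e_4$. Apart from the degrees, $M$ is the cochain complex of a well-known six-dimensional nilpotent Lie algebra (see the table in \cite{Sa}).

Let $b_j$ be the dimension of the cohomology of $M$ in word length $j$. Then $b_0=1$ and $b_1=2$, and the coboundaries of word length $2$ span a space of dimension $4$. Write $e_{ij}=e_ie_j$ and $e_{ijl}=e_ie_je_l$. The six elements $e_{12},e_{13},e_{14},e_{15},e_{23},e_{34}-e_{25}$ are cocycles. Furthermore
$$de_{24}=e_{123},\qquad de_{25}=e_{124},\qquad de_{45}=e_{135},\qquad de_{26}=-e_{234},$$
$$de_{35}=e_{125}+e_{134},\qquad de_{16}=e_{125}-e_{134},$$
and the terms involving $e_6$ in $de_{36}$, $de_{46}$, $de_{56}$ are $e_{126}$, $e_{136}$, $e_{146}$ respectively. These nine coboundaries are linearly independent, so $b_2=15-9-4=2$. Poincar\'e duality gives $b_j=b_{6-j}$, and the vanishing of the Euler characteristic gives $b_3=2$. Thus $\dim H(M)=12$.

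Let $B$ have the rational homotopy type of $\mathbb H\mathrm P^{n-1}\times\mathbb H\mathrm P^{n-1}$. Its minimal model is $\wedge(u_1,u_2,z_1,z_2)$ with $|u_i|=4$ and $dz_i=u_i^n$. Adjoin generators $v_1,v_2$ of degree $3$ with $dv_i=u_i$. Then
$$e_i=z_i-v_iu_i^{n-1}\qquad(i=1,2)$$
are cocycles of degree $k$, and we adjoin further generators $e_3,\dots,e_6$ with the differentials (\ref{eq:fil}). Let $F\to X\to B$ realize this relative Sullivan algebra.

The total algebra is isomorphic to $M\otimes\wedge(v_1,dv_1,v_2,dv_2)$. So $M$ is the minimal model of $X$, and $h(X)=6/12$. Since $n\ge2$, the elements $e_1$ and $e_2$ lie in the ideal generated by $u_1,u_2,z_1,z_2$. The minimal model of $F$ is therefore $\wedge(v_1,v_2,e_3,e_4,e_5,e_6)$, where $\bar de_6=e_3e_4$ and the other generators are cocycles. The cohomology of the factor $\wedge(e_3,e_4,e_6)$ has the basis $1,e_3,e_4,e_{36},e_{46},e_{346}$. Hence $\beta(F)=2^3\cdot6=48$, and
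\[
h(X)-h(F)-h(B)=\frac12-\frac6{48}-\frac4{n^2}=\frac38-\frac4{n^2}. \qedhere
\]
\end{proof}

\end{document}
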